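\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\title{A note on Cartier indices in lc-trivial fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Ex}{Ex}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{abstract}
We give a short proof of Hashizume's theorem bounding the Cartier index on the base of an lc-trivial fibration with polarized general fibers. One intersection number on the general fiber replaces the construction of a relative log canonical model.
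\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\CC$.

If $\pi\colon (X,\Delta)\to Z$ is an lc-trivial fibration, the canonical bundle formula of Kawamata \cite{kawamata} and Ambro \cite{ambro} gives
$K_X+\Delta\sim_{\Q}\pi^*(K_Z+\bB_Z+\bM_Z)$,
where $\bB$ and $\bM$ are the discriminant and moduli b-divisors. To transfer an effective statement, such as effective base point freeness, from $Z$ to $X$, one has to control the denominators in this formula. The purpose of this note is to give a simpler proof of the following theorem.

\begin{thm}[{Hashizume \cite[Theorem 1.1]{hashizume}}]\label{thm--main}
Given $d,m\in\Z_{>0}$ and $v\in\mathbb{R}_{>0}$, there is a positive integer $n=n(d,m,v)$ with the following property. Suppose that $\pi\colon(X,\Delta)\to Z$ is an lc-trivial fibration from a projective lc pair, $F$ is a sufficiently general fiber, $A\geq0$ is a Weil divisor on $X$, and
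\begin{itemize}
\item $\dim X=d$,
\item the pullback of $m(K_X+\Delta)$ to some resolution of $X$ is Cartier,
\item $A$ is $\Q$-Cartier and $\pi$-ample over a nonempty open set $U\subset Z$,
\item $(F,\Delta|_F+tA|_F)$ is lc for some $t>0$, and
\item $\vol(A|_F)=v$.
\end{itemize}
Then the generalized lc pair $(Z,\bB_Z+\bM)$ of the canonical bundle formula can be chosen so that, with $D=K_Z+\bB_Z+\bM_Z$,
\begin{enumerate}
\item $n(K_X+\Delta)\sim n\pi^*D$,
\item $n\bM$ is b-Cartier,
\item $nh^*D$ is Cartier for every resolution $h\colon Z'\to Z$, and
\item $nD$ is Cartier if $(Z,B)$ is klt for some boundary $B$.
\end{enumerate}
\end{thm}

Assertions (1) and (2) are due to Birkar \cite[Lemma 7.4]{birkar-gen}, and they are quoted in \cite{hashizume}. Hashizume's contribution is (3) and (4), which do not follow from (1) and (2). For example, all relatively minimal elliptic surfaces satisfy (1) and (2) with $n=12$, whereas a fiber of multiplicity $\mu$ gives $D$ a coefficient with denominator $\mu$. Recent preprints (\cite{openai}, \cite[Corollary 1.5 and Theorem 1.6]{hls}) obtain (1) and (2) without a polarization, by much deeper methods. The example shows that (3) has no such extension. We do not use these preprints.

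The proof of (3) in \cite{hashizume} builds a model on which \emph{every} component of a degenerate fiber has bounded multiplicity. It modifies the boundary, shows that the new lc pair has a relative good minimal model, passes to the log canonical model, and applies adjunction and the DCC for volumes to the components of the fibers. Our observation is that only the \emph{greatest common divisor} of the multiplicities matters, and that this can be bounded on any resolution. If $rA|_F$ is Cartier, it divides $(rA|_F)^{\dim F}=r^{\dim F}v$. Thus (3) reduces to the constancy of intersection numbers in a flat family (Lemma \ref{lem--degree}). To pass from (3) to (4), \cite{hashizume} runs a second MMP and uses the base point free theorem. We use only Kawamata--Viehweg vanishing (Lemma \ref{lem--klt}).

If Birkar's lemma is quoted, as it is in \cite{hashizume}, the proof ends in Section \ref{sec3}. To show that no work has been moved into that citation, we also prove (1) and (2) directly in Section \ref{sec4}. Neither section runs an MMP. We do rely on the boundedness results in Theorem \ref{thm--bounded}, whose proofs use the minimal model theory, but we apply them only to the general fiber.

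The individual ideas have earlier sources. The divisibility in Lemma \ref{lem--degree} is classical: for elliptic surfaces it says that the multiplicity of a fiber divides the degree of any multisection, and \cite{gll} contains a general and sharper form. Lemma \ref{lem--klt} is the statement of \cite[Lemma 3.1]{hashizume}, and our proof adapts the Euler characteristic argument in Shokurov's non-vanishing theorem (see \cite[Section 3.5]{km}). Bounding the denominators of $\bM$ through an eigenvalue on the cohomology of a cyclic cover is the method of Fujino--Mori \cite[Theorem 3.1]{fm}; see also \cite[Theorem 5.1]{floris} and \cite[Theorem 3.3.3]{hn}. We detect the eigenvalue by a single residue, which covers lc fibers and avoids semistable reduction. Residues on strata of special fibers serve a similar purpose in \cite[Section 5]{hls}.

\section{Definitions}\label{sec2}

We follow \cite{km} for singularities of pairs and \cite{bz} for generalized pairs. Resolutions are taken to be projective. A $\Q$-divisor is \emph{integral} if its coefficients are integers. For $\Q$-divisors, $G\sim G'$ means that $G-G'$ is the divisor of a rational function.

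\begin{defn}[Lc-trivial fibration]
An \emph{lc-trivial fibration} $\pi\colon(X,\Delta)\to Z$ consists of a morphism of normal projective varieties with $\pi_*\mathcal{O}_X=\mathcal{O}_Z$ and a $\Q$-divisor $\Delta\geq 0$ such that $(X,\Delta)$ is lc and $K_X+\Delta\sim_\Q\pi^*D$ for some $\Q$-Cartier $\Q$-divisor $D$ on $Z$.
\end{defn}

\begin{defn}[Canonical bundle formula]\label{defn--cbf}
Fix such a $D$. Let $h\colon Z'\to Z$ be a projective birational morphism with $Z'$ normal. Take a resolution $f\colon X'\to X$ such that the induced map $p\colon X'\to Z'$ is a morphism, and write $K_{X'}+\Delta'=f^*(K_X+\Delta)$. For a prime divisor $P$ on $Z'$, denote by $b_P$ the lc threshold of $p^*P$ with respect to $(X',\Delta')$ over the generic point of $P$. The b-divisors $\bB$ and $\bM$ have traces
$$\bB_{Z'}=\sum_P(1-b_P)P,\qquad \bM_{Z'}=h^*D-K_{Z'}-\bB_{Z'}.$$
In particular $D=K_Z+\bB_Z+\bM_Z$. By \cite{kawamata}, \cite{ambro} and \cite{fg}, $\bM$ \emph{descends} to some resolution $Z'$, meaning that its traces on higher models are the pullbacks of $\bM_{Z'}$. Moreover $\bM_{Z'}$ is nef and $(Z,\bB_Z+\bM)$ is generalized lc. We call $n\bM$ \emph{b-Cartier} if $n\bM_{Z'}$ is Cartier on such a resolution.
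\end{defn}

\begin{defn}[Polarized fibers]
Fix $d$, $m$ and $v$. We denote by $\mathcal{P}$ the set of triples $(F,B,A)$ such that
\begin{itemize}
\item $(F,B)$ is a projective lc pair of dimension at most $d$,
\item $mB$ is integral and $K_F+B\sim_\Q0$,
\item $A\geq0$ is an ample $\Q$-Cartier integral divisor with $\vol(A)=v$, and
\item $(F,B+tA)$ is lc for some $t>0$.
\end{itemize}
\end{defn}

In Theorem \ref{thm--main}, the divisor $m(K_X+\Delta)$ is integral, being the pushforward of a Cartier divisor. Hence $(F,\Delta|_F,A|_F)\in\mathcal{P}$.

\begin{thm}\label{thm--bounded}
The following hold.
\begin{enumerate}
\item[(a)] {\rm(Birkar \cite[Theorem 1.7 and Corollary 1.8]{birkar-pol})} There is a single $t>0$ such that $(F,B+tA)$ is lc for all $(F,B,A)\in\mathcal{P}$. The couples $(F,\Supp(B+A))$ form a bounded family.
\item[(b)] {\rm(Hacon--McKernan--Xu \cite{hmx}, as stated in \cite[Theorem 1.2.2]{hmx-survey})} Consider projective lc pairs $(F,B)$ of fixed dimension, with coefficients in a fixed finite subset of $\Q$, and with $K_F+B$ ample of fixed volume. Then a fixed positive multiple of $K_F+B$ is Cartier.
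\end{enumerate}
\end{thm}

\section{Proof of main result}\label{sec3}

We begin with two lemmas on descending the Cartier property.

\begin{lem}\label{lem--degree}
Let $p\colon X'\to Z'$ be a surjective morphism of smooth projective varieties whose general fiber $F'$ has dimension $k$. Let $H$ be a Cartier divisor on $X'$, and put $N=(H^k\cdot F')$. If $G$ is a $\Q$-divisor on $Z'$ such that $p^*G$ is integral, then $NG$ is integral.
\end{lem}

\begin{proof}
Let $P$ be a prime divisor on $Z'$ with generic point $\eta$, and put $a=\mult_PG$. Let $E_i$ be the components of $p^*P$ that dominate $P$, and let $\mu_i$ be their multiplicities. Then $a\mu_i=\mult_{E_i}p^*G$ is an integer. Since $p$ is flat over the discrete valuation ring $\mathcal{O}_{Z',\eta}$, we may compute $N$ on the fiber over $\eta$. This gives
$$aN=\sum_i a\mu_i\,(H^k\cdot E_{i,\eta})\in\Z,$$
where the intersection numbers are taken over the field $\CC(P)$.
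\end{proof}

For the next lemma we recall Kawamata--Viehweg vanishing \cite[Theorem 1-2-3]{kmm}. Let $Z'\to Z$ be a resolution of an affine variety, and let $\Gamma$ be a $\Q$-divisor on $Z'$ with simple normal crossing (snc) support and coefficients in $[0,1)$. If $L$ is Cartier and $L-(K_{Z'}+\Gamma)$ is nef over $Z$, then $H^i(Z',L)=0$ for $i>0$.

\begin{lem}\label{lem--klt}
Let $(Z,B)$ be klt and let $G$ be a $\Q$-Cartier $\Q$-divisor on $Z$. If $L=h^*G$ is Cartier for a resolution $h\colon Z'\to Z$, then $G$ is Cartier.
\end{lem}

\begin{proof}
We may assume that $Z$ is affine of positive dimension and, after a perturbation, that $B$ is a $\Q$-divisor. Fix a closed point $z\in Z$. Passing to a higher model, we may assume that $h$ is a log resolution of $B$ and of the ideal $\mathfrak{m}_z$. Write
$$K_{Z'}+B'=h^*(K_Z+B),\qquad \mathfrak{m}_z\mathcal{O}_{Z'}=\mathcal{O}_{Z'}(-T),\qquad E_t=-\lfloor B'+tT\rfloor$$
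for $t\in\Q_{\geq0}$. For every $j\in\Z$, the divisor $jL+E_t-(K_{Z'}+\{B'+tT\})$ is numerically equivalent over $Z$ to the $h$-nef divisor $-tT$. Thus $H^i(Z',jL+E_t)=0$ for $i>0$.

As $(Z,B)$ is klt, $E_0$ is effective and exceptional. Let $c>0$ be the least number for which $E_c$ is not effective, and put $E=E_{c-\epsilon}$ with $0<\epsilon\ll1$. Then $E$ is effective and exceptional, and $E_c=E-S$ for a reduced divisor $S\subset h^{-1}(z)$. The vanishing gives
$$\dim\bigl(H^0(Z',jL+E)/H^0(Z',jL+E-S)\bigr)=\chi\bigl(S,\mathcal{O}_S(jL+E)\bigr).$$
The right side is independent of $j$ because $L|_S\equiv0$. For $j=0$ the left side is positive, as the constant function $1$ shows. Taking $j=1$, we find a rational function $\sigma$ such that $G'=G+\divi(\sigma)$ satisfies
$$h^*G'+E\geq0,\qquad h^*G'+E-S\not\geq0.$$
Pushing forward the first inequality gives $G'\geq0$. If $z$ were in $\Supp G'$, the effective integral divisor $h^*G'$ would contain every component of $S$, contradicting the second relation. Hence $G=-\divi(\sigma)$ near $z$.
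\end{proof}

The following is assertions (1) and (2) of Theorem \ref{thm--main}. Section \ref{sec4} contains a proof that is independent of the present section.

\begin{prop}[{Birkar \cite[Lemma 7.4]{birkar-gen}}]\label{prop--moduli}
There is a positive multiple $q=q(d,m,v)$ of $m$ such that, for every fibration as in Theorem \ref{thm--main}, one can choose $D$ with $q(K_X+\Delta)\sim q\pi^*D$ and with $q\bM$ b-Cartier.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm--main}]
Put $k=\dim F$. By Theorem \ref{thm--bounded} (a), there is a positive integer $l=l(d,m,v)$ such that $(F,\Delta|_F+\frac{i}{l}A|_F)$ is lc for $i=1,2$. These two pairs have coefficients in $\frac{1}{ml}\Z\cap[0,1]$, and their log canonical divisors are ample of volume $(i/l)^kv$. Applying Theorem \ref{thm--bounded} (b) to both and subtracting, we get a positive integer $r=r(d,m,v)$ such that $rA|_F$ is Cartier. In particular, $r^kv$ is a positive integer. Take $q$ and $D$ from Proposition \ref{prop--moduli} and set
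$$n=qr^dv.$$
This is a multiple of $q$, so (1) and (2) hold.

Let $h\colon Z'\to Z$ be any resolution. Choose a resolution $f\colon X'\to X$ such that $mf^*(K_X+\Delta)$ is Cartier and $p\colon X'\to Z'$ is a morphism. Then
$$p^*(qh^*D)\sim qf^*(K_X+\Delta)$$
is integral. Let $H$ be the closure in $X'$ of the horizontal part of $rf^*(A|_{\pi^{-1}(U)})$. Its restriction to a sufficiently general fiber $F'$ of $p$ is the pullback of the Cartier divisor $rA|_F$. Restriction to a general fiber preserves the coefficients of horizontal divisors. Hence $H$ is integral, so it is Cartier, and $(H^k\cdot F')=r^kv$. By Lemma \ref{lem--degree}, $qr^kv\,h^*D$ is integral. This proves (3), and (4) follows from Lemma \ref{lem--klt}.
\end{proof}

\section{Denominators of the moduli part}\label{sec4}

In this section we prove Proposition \ref{prop--moduli}. Besides Theorem \ref{thm--bounded} (a), we use two known facts about a smooth projective variety $Y$.
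\begin{itemize}
\item (\cite[Theorem 1]{ckp}) If $\Gamma\geq0$ is a $\Q$-divisor, $(Y,\Gamma)$ is lc, and $K_Y+\Gamma$ is numerically equivalent to an effective $\Q$-divisor, then it is $\Q$-linearly equivalent to one.
\item (\cite[Corollaires 3.2.13 and 3.2.14]{deligne}) A nonzero global form on $Y$ with logarithmic poles along an snc divisor $\Sigma$ is closed and has nonzero class in $H^*(Y\setminus\Sigma,\CC)$.
\end{itemize}

The first lemma is a standard consequence of boundedness.

\begin{lem}\label{lem--fiber}
There are positive integers $q_0$ and $c$ such that, for all $(F,B,A)\in\mathcal{P}$, we have $q_0(K_F+B)\sim0$ and $F^\circ:=F_{\rm sm}\setminus\Supp B$ has the homotopy type of a CW complex with at most $c$ cells.
\end{lem}

\begin{proof}
The coefficients of $B$ lie in a finite set. By Theorem \ref{thm--bounded} (a), Noetherian induction and \'etale base change, the pairs $(F,B)$ occur among the fibers of finitely many projective families $(\mathcal{F},\mathcal{B})\to T$ of normal varieties, with $T$ smooth and irreducible, each having a simultaneous log resolution $g\colon\mathcal{Y}\to\mathcal{F}$. By this we mean that $\Sigma=\Ex(g)\cup\Supp g^{-1}_*\mathcal{B}$ is relatively snc over $T$, its components have irreducible fibers, and each $g_t\colon Y_t\to F_t$ is a resolution with $\Ex(g_t)=\Ex(g)\cap Y_t$ and $Y_t\setminus\Sigma_t\simeq F_t^\circ$. It suffices to treat one family. All $F_t^\circ$ are diffeomorphic by Ehresmann's theorem, which gives $c$.

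Pick $s\in T$ whose fiber comes from $\mathcal{P}$. Let $\Gamma$ be the $\Q$-divisor supported in $\Sigma$ with $K_{Y_s}+\Gamma_s=g_s^*(K_{F_s}+B_s)$, and let $\Gamma^+$ and $\Gamma^-$ be its positive and negative parts. For every closed point $t\in T$, the pair $(Y_t,\Gamma_t^+)$ is lc and $\Gamma_t^-$ is $g_t$-exceptional. Moreover $K_{Y_t}+\Gamma_t^+\equiv\Gamma_t^-$, since Chern classes are locally constant. By \cite{ckp}, we have $K_{Y_t}+\Gamma_t^+\sim_\Q R$ for some $R\geq0$. Like $\Gamma_t^-$, the divisor $R$ has degree zero with respect to the pullback of an ample divisor on $F_t$, so it is exceptional. The negativity lemma gives $R=\Gamma_t^-$, that is, $K_{Y_t}+\Gamma_t\sim_\Q0$.

Thus $T(\CC)$ is the union of the countably many Zariski closed sets
$$\{t\mid j(K_{Y_t}+\Gamma_t)\sim0\},\qquad j\in\Z_{>0}\text{ with $j\Gamma$ integral}.$$
One of them is therefore all of $T(\CC)$. Pushing forward to $F_t$ gives $q_0$.
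\end{proof}

We write $\varphi$ for Euler's totient function.

\begin{lem}\label{lem--threshold}
Let $p\colon W\to C$ be a projective surjective morphism from a smooth variety to a smooth curve, let $o\in C$, and let $\Sigma\supset p^{-1}(o)$ be an snc divisor. Let $\Theta$ be a $\Q$-divisor supported in $\Sigma$, and let $\lambda=a/e$ with $e>0$ and $\gcd(a,e)=1$. Assume that
\begin{itemize}
\item $q_0(K_W+\Theta)\sim0$,
\item the coefficients of $\Theta+\lambda p^*o$ are at most one, and some component $E_0$ of $p^{-1}(o)$ has coefficient one, and
\item the general fiber of $W\setminus\Sigma\to C$ has the homotopy type of a CW complex with at most $c$ cells.
\end{itemize}
Then $\varphi(e)\leq q_0c$.
\end{lem}

\begin{proof}
Put $w=\dim W$. After shrinking $C$, choose a function $s$ on $C$ with divisor $o$, and regard it as a function on $W$. Let $\omega$ be a rational $q_0$-canonical form on $W$ with divisor $-q_0\Theta$. The equations
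$$u^e=s,\qquad \theta^{\otimes q_0}=\omega$$
define a finite \'etale cover $V\to W\setminus\Sigma$ of degree $eq_0$, possibly disconnected, which carries a function $u$ and a $w$-form $\theta$. Put $\Omega=u^{-a}\theta$. Let $V_0\subset V$ be the part over a small disc around $o$. We claim that $[\Omega]\neq0$ in $H^w(V_0,\CC)$.

Extend the cover to a projective morphism $\overline V\to W$, with $\overline V$ smooth and $\overline\Sigma=\overline V\setminus V$ an snc divisor. Let $E$ be a component of $\overline\Sigma$ that dominates $E_0$. It is projective, since it lies over $o$. The form $\Omega^{\otimes eq_0}$ is the pullback of $s^{-aq_0}\omega^{\otimes e}$, whose divisor is $-eq_0(\Theta+\lambda p^*o)$. The latter form is thus a section of $eq_0(K_W+\Sigma)$ that does not vanish along $E_0$. By the logarithmic ramification formula, $\Omega$ is a section of $K_{\overline V}+\overline\Sigma$ that does not vanish along $E$. So $\operatorname{Res}_E\Omega$ is a nonzero logarithmic form on $E$. By \cite{deligne}, there is a compact $(w-1)$-cycle $\gamma$ in $E\setminus(\overline\Sigma-E)$ with $\int_\gamma\operatorname{Res}_E\Omega\neq0$. A thin circle bundle over $\gamma$, normal to $E$, is a cycle in $V_0$, and the integral of $\Omega$ over it is $\pm2\pi i\int_\gamma\operatorname{Res}_E\Omega$. This proves the claim.

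Let $\zeta$ be a primitive $e$-th root of unity. The automorphism $(u,\theta)\mapsto(\zeta u,\theta)$ acts on $H^w(V_0,\Q)$ and multiplies $[\Omega]$ by the primitive $e$-th root of unity $\zeta^{-a}$. Hence
$$\varphi(e)\leq\dim H^w(V_0,\Q).$$
On the other hand, $u$ makes $V_0$ a fiber bundle over a punctured disc. Its fiber $V_u$ is a $q_0$-sheeted covering of the general fiber of $W\setminus\Sigma\to C$, so it has the homotopy type of a complex with at most $q_0c$ cells. The Wang exact sequence
$$H^{w-1}(V_u,\Q)\longrightarrow H^w(V_0,\Q)\longrightarrow H^w(V_u,\Q)$$
now gives $\dim H^w(V_0,\Q)\leq q_0c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop--moduli}]
Take $q_0$ and $c$ from Lemma \ref{lem--fiber}, with $q_0$ divisible by $m$. The divisor $q_0(K_X+\Delta)$ is linearly trivial on sufficiently general fibers, hence on the generic fiber. So $q_0(K_X+\Delta)\sim q_0R$ for a vertical $\Q$-divisor $R$. As $R$ is $\Q$-linearly equivalent to a pullback, we can write $R=\pi^*D_0+\frac1j\divi(\sigma)$. The function $\sigma$ has no zeros or poles on the generic fiber, so it lies in $\CC(Z)$. Thus $R=\pi^*D$ for $D=D_0+\frac1j\divi_Z(\sigma)$, and
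$$q_0(K_X+\Delta)\sim q_0\pi^*D.$$

Define $\bM$ using this $D$. Let $h\colon Z'\to Z$ be a resolution to which $\bM$ descends, and let $P$ be a prime divisor on $Z'$. By Definition \ref{defn--cbf},
$$\mult_P\bM_{Z'}\equiv\lambda\pmod{\Z},\qquad\text{where }\lambda=b_P+\mult_Ph^*D.$$
It remains to bound the denominator $e$ of $\lambda$.

Choose a dense open set $Z^\circ\subset Z\setminus(\Supp D\cup h(P))$ over which $h$ is an isomorphism, and put $X^\circ=\pi^{-1}(Z^\circ)_{\rm sm}\setminus\Supp\Delta$. Take a resolution $f\colon X'\to X$ that is an isomorphism over $X^\circ$, such that $p\colon X'\to Z'$ is a morphism and $\Sigma=X'\setminus X^\circ$ is an snc divisor. With $\Delta'$ as in Definition \ref{defn--cbf}, put $\Theta=\Delta'-p^*h^*D$. Then $q_0(K_{X'}+\Theta)\sim0$, and $\Delta'$, $\Theta$ and $p^*P$ are supported in $\Sigma$. Over the generic point of $P$ we have
$$\Theta+\lambda p^*P=\Delta'+b_Pp^*P.$$
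By the definition of $b_P$, the coefficients of this divisor are at most one there, with equality for some component of $p^*P$ that dominates $P$.

Let $C\subset Z'$ be a sufficiently general complete intersection curve of very ample divisors, with $C=Z'$ if $\dim Z'=1$. Take $o\in C\cap P$, shrink $C$ around $o$, and put $W=p^{-1}(C)$. By Bertini's theorem and adjunction, $W$ is smooth, $\Sigma|_W$ is snc, and $\Theta|_W$ satisfies the first two assumptions of Lemma \ref{lem--threshold}. The third holds by Lemma \ref{lem--fiber}, because the general fiber of $W\setminus\Sigma\to C$ is $F^\circ$. Hence $\varphi(e)\leq q_0c$. Only finitely many positive integers satisfy this inequality, and
$$q=q_0\cdot\operatorname{lcm}\{e\in\Z_{>0}\mid\varphi(e)\leq q_0c\}$$
has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ambro} F.~Ambro, Shokurov's boundary property, J. Differential Geom. {\bf 67} (2004), 229--255.

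\bibitem{birkar-gen} C.~Birkar, Boundedness and volume of generalised pairs, arXiv:2103.14935.

\bibitem{birkar-pol} C.~Birkar, Geometry of polarised varieties, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 137} (2023), 47--105.

\bibitem{bz} C.~Birkar, D.-Q.~Zhang, Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 123} (2016), 283--331.

\bibitem{ckp} F.~Campana, V.~Koziarz, M.~P\u{a}un, Numerical character of the effectivity of adjoint line bundles, Ann. Inst. Fourier {\bf 62} (2012), 107--119. Numbering as in arXiv:1004.0584.

\bibitem{deligne} P.~Deligne, Th\'eorie de Hodge, II, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 40} (1971), 5--57.

\bibitem{floris} E.~Floris, Inductive approach to effective b-semiampleness, arXiv:1206.6966.

\bibitem{fg} O.~Fujino, Y.~Gongyo, On the moduli b-divisors of lc-trivial fibrations, Ann. Inst. Fourier {\bf 64} (2014), 1721--1735.

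\bibitem{fm} O.~Fujino, S.~Mori, A canonical bundle formula, J. Differential Geom. {\bf 56} (2000), 167--188.

\bibitem{gll} O.~Gabber, Q.~Liu, D.~Lorenzini, The index of an algebraic variety, Invent. Math. {\bf 192} (2013), 567--626.

\bibitem{hmx} C.~D.~Hacon, J.~McKernan, C.~Xu, Boundedness of moduli of varieties of general type, J. Eur. Math. Soc. {\bf 20} (2018), 865--901.

\bibitem{hmx-survey} C.~D.~Hacon, J.~McKernan, C.~Xu, Boundedness of varieties of log general type, in Algebraic Geometry: Salt Lake City 2015, Proc. Sympos. Pure Math. {\bf 97.1}, Amer. Math. Soc., 2018. Numbering as in arXiv:1606.07715.

\bibitem{hn} L.~H.~Halle, J.~Nicaise, Motivic zeta functions of degenerating Calabi--Yau varieties, arXiv:1701.09155.

\bibitem{hashizume} K.~Hashizume, A note on lc-trivial fibrations, arXiv:2206.03921.

\bibitem{hls} Z.~Hu, K.~Liu, Y.~Shen, Uniform indices and effective Iitaka fibrations, arXiv:2612.25064.

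\bibitem{kawamata} Y.~Kawamata, Subadjunction of log canonical divisors, II, Amer. J. Math. {\bf 120} (1998), 893--899.

\bibitem{kmm} Y.~Kawamata, K.~Matsuda, K.~Matsuki, Introduction to the minimal model problem, in Algebraic Geometry, Sendai, 1985, Adv. Stud. Pure Math. {\bf 10}, North-Holland, 1987, 283--360.

\bibitem{km} J.~Koll\'ar, S.~Mori, Birational Geometry of Algebraic Varieties, Cambridge Tracts in Math. {\bf 134}, Cambridge Univ. Press, 1998.

\bibitem{openai} OpenAI, Uniform log Iitaka fibrations and bounded moduli denominators, preprint (October 2026), \texttt{github.com/openai/math}.

\end{thebibliography}

\end{document}
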